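\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\ii}{{\mathcal I}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sExt}{{\mathcal E}xt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Chern classes of stable bundles on surfaces in $\pp^3$]{Chern classes of stable rank two bundles on very general surfaces in $\pp^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


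\begin{abstract}
Let $X\subset\pp^3$ be a very general complex surface of degree $d\geq5$, with plane class $H$. We determine the Chern classes of all the stable vector bundles of rank two on $X$. Write $c_2=nd-w$, with $0\leq w<d$. A stable bundle with $c_1=-H$ exists if and only if $n\geq1$ and $w\leq n^2$. A stable bundle with $c_1=0$ exists if and only if either $c_2=d$, or $n\geq2$ and $w\leq n^2-n+2$. In particular, the second Chern classes have about $\frac23d^{3/2}$ gaps, the last of which is close to $d^{3/2}$. We deduce the possible lengths of some Cayley--Bacharach subschemes of $X$.
\end{abstract}

\maketitle

\section{Introduction}

The first question about the moduli spaces of stable vector bundles on a projective surface is which of them are non-empty. The answer is known for the plane, for K3 surfaces, and for several other surfaces of special type (see \cite{HL} and \cite{CH} for an account of the theory). On an arbitrary surface, Bogomolov's inequality gives a necessary condition, and stable bundles exist when $c_2$ is large (see \cite{Gi}, \cite{LQ}). For surfaces of general type, these two results leave a wide range undecided. For instance, Gieseker's theorem \cite{Gi} produces stable rank two bundles with $c_1=0$ when $c_2\geq4(\lfloor p_g/2\rfloor+1)$. For a surface of degree $d$ in $\pp^3$, this bound is cubic in $d$.

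We consider a very general surface $X\subset\pp^3$ of degree $d\geq5$. By the Noether--Lefschetz theorem, $\Pic X$ is generated by the class $H$ of a plane section. So, up to a twist, a rank two bundle has $c_1=0$ or $c_1=-H$.

For $c_1=-H$, Mestrano and Simpson proved that stable bundles exist on the quintic exactly when $c_2\geq4$ (see \cite{MeS}), and small values of $c_2$ on the sextic are studied in \cite{BP}. In high degree, Coskun and Huizenga \cite{CH} construct families which show that the moduli spaces can have many components. The result closest to ours is due to Schmidt and Sung \cite{SS}. They prove, for every $d\geq5$, that the least value of $c_2$ is $d-1$ if $c_1=-H$, and $d$ if $c_1=0$.

The minimum settles the existence of stable torsion free \emph{sheaves}, because one raises $c_2$ by passing to a subsheaf of finite colength. This operation destroys local freeness, and so it leaves open the question for bundles:

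\begin{prob}\label{problem}
For which pairs $(c_1,c_2)$ does a very general surface of degree $d$ in $\pp^3$ carry a stable vector bundle of rank two?
\end{prob}

We solve the problem for every $d\geq5$ (see Theorem \ref{main}). Write $c_2=nd-w$, with $0\leq w<d$. The bundle exists precisely in the following cases:
$$
\begin{array}{ll}
c_1=-H: & n\geq1 \mbox{ and } w\leq n^2;\\[2pt]
c_1=0: & (n,w)=(1,0),\ \mbox{ or }\ n\geq2 \mbox{ and } w\leq n^2-n+2.
\end{array}
$$
Thus, as soon as $d\geq6$, the admissible values of $c_2$ do not form a half-line. The first list coincides with the list of the degrees of base point free pencils on a smooth plane curve of degree $d$, found by Greco and Raciti \cite{GR} and Coppens \cite{Co}.

We construct the bundles by elementary modifications along a plane section. The required line bundles on this curve come from determinantal representations of its equation, which exist by \cite{CCG} and \cite{CM}.

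To exclude the other values, we regard a bundle $E$ as a torsion sheaf on $\pp^3$, and we destabilize it in tilt stability by means of Macr\`i's inequality \cite{M}. This is the method of \cite{SS}; see also \cite{MaS}, and \cite{FT} for line bundles. We combine it with the symmetry that the duality of $E$ imposes on the Jordan--H\"older factors, along two successive walls. We find that, if $c_2<2d^2/9$, then $E$ agrees outside a finite set with the restriction of a stable reflexive sheaf on $\pp^3$ whose second Chern class is less than $d/3$. This range contains all the gaps, in every degree, and we conclude by the known bounds for the number of singular points of a reflexive sheaf.

Section 2 collects the notation and the results that we quote. Section 3 contains the constructions. In section 4 we prove three lemmas on destabilizing subobjects, and in section 5 we prove the main theorem. Section 6 gives some consequences for moduli spaces and for zero-dimensional subschemes of $X$, with examples.

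\section{Foundations}

We work over $\cc$. Throughout the paper, $i:X\hookrightarrow\pp^3$ is a smooth surface of degree $d\geq5$ with $\Pic X=\ZZ H$, and $c$ is either $0$ or $-1$. Stability of sheaves means slope stability. A rank two bundle $E$ on $X$ with $c_1=cH$ is stable if and only if $H^0(E)=0$. The same criterion holds for rank two reflexive sheaves on $\pp^3$ with $c_1=c$.

\begin{defn}
For $n\geq1$ we put
$$
b_{-1}(n)=n^2,\qquad
b_0(n)=\begin{cases}0&\mbox{if } n=1,\\ n^2-n+2&\mbox{if } n\geq2.\end{cases}
$$
In all cases, $b_c(n)\leq n^2$.
\end{defn}

\begin{thm}[{\cite[Proposition 2.6, Theorem 8.2]{H}, \cite[Theorem 1.1]{S}}]\label{hart}
Let $R$ be a stable rank two reflexive sheaf on $\pp^3$, with $c_1(R)=c$ and $c_2(R)=m$. Then $m\geq1$, and the length of $\sExt^1(R,\oo)$, which equals $c_3(R)$, is at most $b_c(m)$.
\end{thm}

\begin{rem}\label{restr}
For such a sheaf $R$, the bundle $E=(R|_X)^{\vee\vee}$ satisfies
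$$md-b_c(m)\leq c_2(E)\leq md.$$
Indeed, $R$ is locally free outside a finite set, and it has a locally free resolution of length one, which remains exact on $X$. So $R|_X$ is torsion free, and $md-c_2(E)$ is the length of $E/(R|_X)$. By local duality, this is the length of $\sExt^1_X(R|_X,\oo_X)=\sExt^1(R,\oo)\otimes\oo_X$.
\end{rem}

Next we recall tilt stability on $\pp^3$. We fix
$$\beta=\frac{c-d}2,$$
and for a complex $A$ we write
$$e^{-\beta H}\ch(A)=k(A)+x(A)H+y(A)H^2+z(A)H^3.$$
We call $(k,x,y,z)$ the \emph{class} of $A$. Here $k$ is the rank, $x=c_1-k\beta\in\frac12\ZZ$, and $y\in\frac18\ZZ$. The \emph{slopes} of a torsion free sheaf will be the values of $x/k$ on its Harder--Narasimhan factors, each counted as many times as the rank of the factor. By Bogomolov's inequality, these factors satisfy $x^2\geq2ky$.

Let $\cA$ be the abelian category of the complexes $A$ with cohomology in degrees $-1$ and $0$, such that $\cH^{-1}(A)$ is torsion free with slopes $\leq0$, and $\cH^0(A)$ modulo torsion has slopes $>0$. For $\alpha>0$ put
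$$\theta_\alpha=y-\frac{\alpha^2}2k,\qquad \nu_\alpha=\frac{\theta_\alpha}x,$$
with $\nu_\alpha=+\infty$ when $x=0$. An object $A\in\cA$ is $\nu_\alpha$-semistable if $\nu_\alpha(B)\leq\nu_\alpha(A/B)$ for all its non-zero proper subobjects $B$. We say \emph{tilt semistable} when $\alpha$ and $\beta$ are arbitrary. We will use the following facts.

\begin{itemize}
\item[(T1)] The category $\cA$ is noetherian, and Harder--Narasimhan filtrations for $\nu_\alpha$ exist. One has $x\geq0$ on $\cA$. If $x(A)=0$, then $\theta_\alpha(A)\geq0$, with equality only when $A$ is a sheaf of finite length (\cite[\S3]{BMT}; see also \cite{BMS}).

\item[(T2)] A $\nu_\alpha$-semistable object satisfies $x^2\geq2ky$ (\cite[Corollary 7.3.2]{BMT}). If moreover $\nu_\alpha=0$, then $z\leq\alpha^2x/6$ (\cite{M}, in the form given in \cite{BMS}).

\item[(T3)] Put $D(A)=R\cH om(A,\oo(c-d))[1]$. If $A$ is $\nu_\alpha$-semistable and $x(A)>0$, there is an exact triangle $A^\dagger\to D(A)\to T[-1]$, where $A^\dagger\in\cA$ is $\nu_\alpha$-semistable and $T$ is a sheaf of finite length. This is \cite[Proposition 5.1.3]{BMT}, twisted by $\oo(2\beta)$.

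\item[(T4)] A $\nu_\alpha$-semistable object of class $(0,x,0,z)$, with $x>0$, satisfies $z\leq x^3/24$. A tilt semistable object whose ordinary Chern character is $(1,0,-m,t)$ or $(-1,0,m,t)$ satisfies $t\leq m(m+1)/2$ (\cite[Theorem 3.4, Proposition 3.2]{MaS}).
\end{itemize}

\begin{defn}
A non-zero object of $\cA$ is \emph{$\alpha$-balanced} if it is $\nu_\alpha$-semistable and has $\nu_\alpha=0$.
\end{defn}

By (T1), the sheaves of finite length form a Serre subcategory of $\cA$. We write $A\sim B$ when $A$ and $B$ are isomorphic in the quotient category. Jordan--H\"older factors in tilt stability are unique only up to this relation, so we spell out how we use them.

\begin{rem}\label{JH}
Let $\cS_\alpha\subset\cA$ consist of the objects $A$ such that $\theta_\alpha(A)=0$ and $\theta_\alpha(B)\leq0$ for every $B\subset A$. Since $\theta_\alpha$ is additive, $\cS_\alpha$ is closed under kernels, cokernels and extensions. By (T1), a non-zero object is $\alpha$-balanced if and only if it lies in $\cS_\alpha$ and contains no non-zero sheaf of finite length.

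An object of $\cS_\alpha$ which is not a sheaf of finite length has $x\geq\frac12$. Hence the Jordan--H\"older theorem holds in the quotient of $\cS_\alpha$ by these sheaves. Let $A$ be $\alpha$-balanced. Lift a composition series to subobjects $A_j\subset A$, and enlarge each $A_j$ until $A/A_j$ contains no non-zero sheaf of finite length. This is possible because $\cA$ is noetherian. We obtain a filtration
$$0=A_0\subset A_1\subset\dots\subset A_l=A$$
with $\alpha$-balanced quotients, which we call the \emph{factors of $A$ at $\alpha$}. They are unique up to order and up to $\sim$. By (T2), each factor satisfies
\begin{equation}\label{factor}
y=k\alpha^2/2,\qquad x\geq|k|\alpha,\qquad z\leq\alpha^2x/6.
\end{equation}
\end{rem}

\begin{rem}\label{dual}
If $A$ is $\alpha$-balanced, so is $A^\dagger$, and $(k,x,y)$ changes to $(-k,x,-y)$. The object $A^\dagger$ is the cohomology of $D(A)$ in degree $0$ with respect to $\cA$, so it does not depend on $\alpha$. For a sheaf $T$ of finite length, $D(T)$ is concentrated in degree $2$. Thus an inclusion $A\subset B$ of balanced objects, whose cokernel has finite length, induces $B^\dagger\cong A^\dagger$. It follows that $\dagger$ respects the relation $\sim$ among balanced objects.

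We call $A$ \emph{self-dual} if $A^\dagger\sim A$. In this case, $\dagger$ permutes the factors $S_j=A_j/A_{j-1}$, up to $\sim$. Indeed, (T3) gives exact sequences
$$0\to S_j^\dagger\to A_j^\dagger\to A_{j-1}^\dagger\to T_j,$$
with $T_j$ of finite length. So, in the quotient category, $A^\dagger$ is an iterated extension of the $l$ non-zero objects $S_j^\dagger$. Since it has length $l$, these are its simple factors.
\end{rem}

\section{Determinants and bundles}\label{construction}

Fix a plane $\Pi\subset\pp^3$, with tangent bundle $T_\Pi$ and cotangent bundle $\Omega_\Pi$. When $X$ is very general, $C=X\cap\Pi$ is a general plane curve of degree $d$. We need the following special case of \cite[Theorem 5.1]{CM}. For $2\times2$ matrices, it comes from \cite{CCG}.

\begin{thm}\label{det}
Let $a_1,\dots,a_q$ be positive integers with sum $d$. A general ternary form of degree $d$ is the determinant of a $q\times q$ matrix whose $j$-th row consists of forms of degree $a_j$.
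\end{thm}

Put $n_0=\lfloor d/2\rfloor+1$. Notice that $n_0<d$ and $n_0^2\geq d-1$.

\begin{lem}\label{zeros}
Let $V=\oo_\Pi(n)^2$ with $1\leq n\leq n_0$, or $V=\Omega_\Pi(n+1)$ with $2\leq n\leq n_0$. Put $\ell=c_2(V)$, which is $n^2$ or $n^2-n+1$ respectively. If $C\subset\Pi$ is a general curve of degree $d$ and $0\leq w\leq\ell$, then $V|_C$ has a section whose divisor of zeros has degree exactly $w$.
\end{lem}

\begin{proof}
Write $\det V=\oo_\Pi(h)$, so that $h=2n$ or $h=2n-1$. We claim that the map
$$H^0(V)\times H^0(V(d-h))\to H^0(\oo_\Pi(d)),\qquad(\varphi,\psi)\mapsto\varphi\wedge\psi,$$
is dominant. In the first case, this is Theorem \ref{det} for the degrees $(n,d-n)$. In the second case, $V\cong T_\Pi(n-2)$. By the Euler sequence, $\varphi$ and $\psi$ are represented by triples of forms of degrees $n-1$ and $d-n$. Then $\varphi\wedge\psi$ is the determinant whose rows are the three coordinates and these two triples. We apply Theorem \ref{det} to $(1,n-1,d-n)$, observing that constant column operations turn a general row of linear forms into the row of the coordinates. This proves the claim.

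So we may take $f=\varphi\wedge\psi$ as the equation of $C$, with $(\varphi,\psi)$ general. Since $V$ is globally generated, $\varphi$ vanishes on a reduced set $W=\{p_1,\dots,p_\ell\}$, which lies on $C$. We have $H^1(V^\vee(d))=0$ and $d-h\geq-2$. Thus the sequence
$$0\to\oo_\Pi(-h)\to V^\vee\to\ii_W\to0$$
shows that $W$ imposes independent conditions on forms of degree $d$.

By generic smoothness, the differential $(\varphi',\psi')\mapsto\varphi'\wedge\psi+\varphi\wedge\psi'$ is surjective. Evaluating on $W$, in local trivializations, we see that
\begin{equation}\label{eval}
H^0(V)\to\cc^\ell,\qquad\varphi'\mapsto\big((\varphi'\wedge\psi)(p_j)\big)_j,
\end{equation}
is surjective.

For small $\varphi'$, the section $\varphi+\varphi'$ has $\ell$ simple zeros $p_j(\varphi')$, which depend holomorphically on $\varphi'$. The first order displacement $\xi_j$ of $p_j$ satisfies $d\varphi(\xi_j)=-\varphi'(p_j)$. Hence
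$$df(\xi_j)=d\varphi(\xi_j)\wedge\psi(p_j)=-(\varphi'\wedge\psi)(p_j).$$
By \eqref{eval}, the map $\varphi'\mapsto\big(f(p_j(\varphi'))\big)_j$ is a submersion at $0$. So we can choose $\varphi'$ in such a way that exactly $w$ of the points $p_j(\varphi')$ lie on $C$. The restriction of $\varphi+\varphi'$ is the required section.
\end{proof}

We pass from $C$ to $X$ by the standard device of elementary modifications (see \cite[\S5.2]{HL}).

\begin{rem}\label{modif}
Let $B$ be a rank two bundle on $X$ with $H^0(B(-1))=0$. Let $B|_C\to L$ be a surjection onto a line bundle with $\deg L>\deg B|_C$. The kernel $E$ of $B\to L$ is locally free, with
$$c_1(E)=c_1(B)-H,\qquad c_2(E)=c_2(B)-\deg B|_C+\deg L.$$
Moreover, $H^0(E)=0$. Indeed, the kernel of $B|_C\to L$ is a line bundle of negative degree. So a section of $E$, viewed in $B$, vanishes on $C$ and comes from $B(-1)$.
\end{rem}

The bundles below are modelled on the sheaves with maximal $c_3$ on $\pp^3$, as described in \cite{S}. For $c=-1$, they are the familiar kernel bundles of pencils.

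\begin{prop}\label{exist}
Let $X$ be very general. If $n\geq1$ and $0\leq w\leq\min\{b_c(n),d-1\}$, then $X$ carries a stable rank two bundle with $c_1=cH$ and $c_2=nd-w$.
\end{prop}

\begin{proof}
Assume $c=-1$. If $n\leq n_0$, Lemma \ref{zeros} gives a section of $\oo_C(n)^2$ whose divisor of zeros $Z$ has degree $w$. This is a surjection $\oo_C^2\to L=\oo_C(n)(-Z)$. If $n>n_0$, we have $w\leq n_0^2$, and we twist by $\oo_C(n-n_0)$ the line bundle obtained for $(n_0,w)$. In both cases we get a globally generated line bundle $L$ of degree $nd-w>0$, which is then generated by two sections. Remark \ref{modif}, with $B=\oo_X^2$, gives the bundle.

Assume $c=0$. If $n=1$, then $w=0$, and we restrict a null-correlation bundle $N$ of $\pp^3$. The restriction has $c_2=d$, and it is stable because $H^0(N)=H^1(N(-d))=0$.

Let $n\geq2$. Choose a point $p\in\pp^3\setminus\Pi$, and put $\epsilon=1$ if $p\in X$, and $\epsilon=0$ otherwise. The three linear forms defining $p$ give a map $\oo_X^3\to\oo_X(1)$. Its kernel is reflexive, hence locally free, and has no sections. Let $B$ be the dual of the kernel. Then
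$$c_1(B)=H,\qquad c_2(B)=d-\epsilon,\qquad B|_C\cong T_\Pi(-1)|_C,$$
and $H^0(B(-1))=H^0(B^\vee)=0$. By Remark \ref{modif}, a quotient line bundle $L$ of $T_\Pi(-1)|_C$ of degree $>d$ yields a stable bundle with $c_1=0$ and $c_2=\deg L-\epsilon$. Notice that $nd-w>d$.

If $n\leq n_0$, take $\epsilon=1$ when $w=n^2-n+2$, and $\epsilon=0$ otherwise. Lemma \ref{zeros} gives a map $T_\Pi(-1)|_C\to\oo_C(n)$ with exactly $w-\epsilon$ zeros. Its image $L$ has degree $nd-w+\epsilon$, as required.

If $n>n_0$, take $\epsilon=0$. By the first part of the proof, there is a globally generated line bundle $L'$ of degree $(n-1)d-w$ on $C$. The rank two bundle $\Omega_\Pi(2)|_C\otimes L'$ is globally generated, so it has a nowhere vanishing section. This makes $L=L'(1)$ a quotient of $T_\Pi(-1)|_C$.
\end{proof}

\section{A destabilizing subobject}\label{walls}

Our first lemma produces a wall for a self-dual object of rank zero. We will apply it twice.

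\begin{lem}\label{wall}
Let $A$ be a self-dual $\alpha_0$-balanced object of class $(0,2s,0,z)$, with $z>0$. There exists $\rho$, with $0<\rho\leq\alpha_0$ and
$$\rho^2\geq3z/s,$$
such that $A$ is $\rho$-balanced and has a factor of positive rank at $\rho$.

Let $r$ and $e$ be the sums of the values of $k$ and $x$ on the factors of positive rank. Let $M$ be the direct sum of the factors of rank zero. Then $M$ is either zero, or $\rho$-balanced and self-dual, and
$$r\rho\leq e\leq s,\qquad x(M)=2(s-e),\qquad z\leq\frac{e\rho^2}3+z(M).$$
\end{lem}

\begin{proof}
The set of the $\alpha>0$ such that $A\in\cS_\alpha$ is closed, and $A$ is $\alpha$-balanced exactly for these values. By (T2), they satisfy $\alpha^2\geq3z/s$. Let $\rho$ be the least of them.

For $\rho/2<\alpha<\rho$, let $B$ be the first term of the Harder--Narasimhan filtration of $A$ for $\nu_\alpha$. Then $\theta_\alpha(B)>0\geq\theta_\rho(B)$. Writing $k=k(B)$ and $y=y(B)$, we get $k>0$ and
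$$\alpha^2<2y/k\leq\rho^2.$$
By (T2), $k^2\alpha^2<2ky\leq x(B)^2\leq4s^2$. Hence $k$ is bounded independently of $\alpha$, and $2y/k$ takes finitely many values. For $\alpha$ close to $\rho$, it must be equal to $\rho^2$. Then $B$ is a subobject of positive rank which belongs to $\cS_\rho$, so some factor of $A$ at $\rho$ has positive rank.

By Remark \ref{dual}, $M$ is self-dual if it is non-zero, and the sum of the values of $x$ on the factors of negative rank is also $e$. The remaining assertions follow by adding the relations \eqref{factor}.
\end{proof}

Now let $E$ be a stable rank two bundle on $X$, with Chern classes $cH$ and $c_2$. Put $G=i_*E$, which is an object of $\cA$.

\begin{rem}\label{sub}
By the Grothendieck--Riemann--Roch theorem, the Chern character of the direct image of a sheaf on $X$ is obtained by writing the class of a point as $H^2/d$ and multiplying by $1-e^{-dH}$. Since
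$$e^{-\beta H}(1-e^{-dH})=e^{-cH/2}\Big(dH+\frac{d^3}{24}H^3\Big),$$
the class of $G$ is
\begin{equation}\label{classG}
\Big(0,\ 2d,\ 0,\ \frac{d^3}{12}+\frac{c^2d}4-c_2\Big).
\end{equation}
In the same way, a subsheaf $I\subset E$, of rank $j$ on $X$ and with $c_1(I)=aH$, has $x(I)=jd$ and $y(I)=d(a-jc/2)$. Therefore:

\begin{itemize}
\item[(a)] if $j=1$, then $a\leq-1$ by stability, and $-2y(I)\geq(2+c)d>0$;
\item[(b)] if $j=2$, then $-y(I)$ is a non-negative multiple of $d$, and it vanishes only when $E/I$ has finite length.
\end{itemize}

A subobject $F\subset G$ in $\cA$ is a sheaf. The kernel of the map of sheaves $F\to G$ is $\cH^{-1}(G/F)$, which is torsion free. In particular, a subobject of rank zero is a subsheaf.
\end{rem}

\begin{lem}\label{large}
The object $G$ is $\alpha$-balanced for $\alpha>2d$, and it is self-dual. Whenever $G$ is $\rho$-balanced, the non-zero proper terms of its filtration at $\rho$ have positive rank.
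\end{lem}

\begin{proof}
The sheaf $G$ has no non-zero subsheaf of finite length. If it is not $\alpha$-balanced, the first term $B$ of its Harder--Narasimhan filtration has $\theta_\alpha(B)>0$. By Remark \ref{sub}, $B$ cannot have rank zero. So (T2) gives $\alpha\leq k(B)\alpha<x(B)\leq2d$.

Duality for the embedding $i$ gives $D(G)=i_*(E^\vee(c))\cong G$.

Finally, a non-zero term of rank zero in the filtration is a subsheaf with $y=0$. By Remark \ref{sub}, it has finite colength in $G$, so it is the last term.
\end{proof}

The third lemma compares a destabilizing subobject with its image in $E$. For subobjects of rank one, a related estimate is proved in \cite[\S4]{SS}.

\begin{lem}\label{image}
Assume that $G$ is $\rho$-balanced. Let $F\subset G$ be a subobject of rank $k>0$, with $\theta_\rho(F)=0$ and $x(F)\leq d$. Then $F$ is a torsion free sheaf. Let $I$ be the image of the map of sheaves $F\to G$, and put $v=x(I)-x(F)$. Then
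$$v\geq k\rho,\qquad -2y(I)\leq d(v-k\rho).$$
\end{lem}

\begin{proof}
The kernel $K=\cH^{-1}(G/F)$ is torsion free, so the torsion subsheaf $T$ of $F$ injects into $G$. If $T\neq0$, then $x(T)\geq d$. This is impossible, since $x(F/T)>0$ and $x(F)\leq d$.

Both $F$ and $G/F$ lie in $\cS_\rho$. The last Harder--Narasimhan quotient $F'$ of the sheaf $F$ is also a quotient in $\cA$, so $\theta_\rho(F')\geq0$. Bogomolov's inequality gives $x(F')^2\geq k(F')^2\rho^2$. Hence all the slopes of $F$ are at least $\rho$.

Similarly, let $K'$ be the first Harder--Narasimhan term of $K$. Then $K'[1]$ is a subobject of $G/F$, so $\theta_\rho(K')\geq0$. Hence all the slopes $\mu_1,\dots,\mu_k$ of $K$ are at most $-\rho$. Their sum is $x(K)=-v$, which proves the first inequality.

The equation of $X$ annihilates $G$, so $F(-d)$ is a subsheaf of $K$ of the same rank. Thus $\mu_j\geq\rho-d$ for all $j$. From $\rho\leq-\mu_j\leq d-\rho$ we get $\mu_j^2\leq-d\mu_j-\rho(d-\rho)$. By Bogomolov's inequality for the Harder--Narasimhan factors of $K$,
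$$2y(K)\leq\sum_j\mu_j^2\leq dv-k\rho(d-\rho).$$
Since $-2y(I)=2y(K)-2y(F)=2y(K)-k\rho^2$, the second inequality follows.
\end{proof}

\section{The main result}

We can now answer Problem \ref{problem}.

\begin{thm}\label{main}
Let $X\subset\pp^3$ be a very general surface of degree $d\geq5$, and let $c\in\{0,-1\}$. Write an integer $c_2$ as $nd-w$, with $0\leq w<d$. Then $X$ carries a stable vector bundle of rank two with Chern classes $cH$ and $c_2$ if and only if
\begin{equation}\label{cond}
n\geq1\qquad\mbox{and}\qquad w\leq b_c(n).
\end{equation}
The condition is necessary on every smooth surface of degree $d\geq5$ with $\Pic X=\ZZ H$.
\end{thm}

Sufficiency is Proposition \ref{exist}. For necessity, we first bound the values that have to be excluded.

\begin{rem}\label{range}
If \eqref{cond} fails, then $c_2<2d^2/9$.

This is clear for $n\leq1$, because then $c_2\leq d$ and $d\geq5$. If $n\geq2$, we have $w\geq n^2-n+3$ and $d\geq n^2-n+4$. Thus $d-3n\geq(n-2)^2$ and $2d-3n\geq3n$, so
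$$\frac{2d^2}9-c_2=\frac{(d-3n)(2d-3n)}9+w-n^2\geq\frac{n(n-2)^2}3+3-n>0.$$
\end{rem}

From now on, $E$ is a stable rank two bundle with $c_1=cH$ and
$$c_2<2d^2/9.$$
By \eqref{classG}, the object $G=i_*E$ has $z(G)>0$. By Lemma \ref{large}, we can apply Lemma \ref{wall} to it. Let $\rho$, $r$, $e$ and $M$ be the resulting data. We have
\begin{equation}\label{radius}
\rho^2\geq\frac{d^2}4-\frac{3c_2}d+\frac{3c^2}4>\frac{d^2}4-\frac{2d}3.
\end{equation}
For $d\geq5$, this implies
\begin{equation}\label{radius2}
\rho>\frac d3\qquad\mbox{and}\qquad\rho>\frac d2-1.
\end{equation}
Since $r\rho\leq e\leq d$, the number $r$ is $1$ or $2$.

\begin{lem}\label{rank}
One has $r=2$.
\end{lem}

\begin{proof}
Assume $r=1$. By Lemma \ref{large}, the first term $F$ of the filtration of $G$ is the only factor of positive rank. So $k(F)=1$ and $x(F)=e\leq d$. Its image $I$ has rank one on $X$. Lemma \ref{image} and Remark \ref{sub}(a) give
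$$2+c\leq d-e-\rho.$$
Since $e\geq\rho>d/2-1$, this forces $c=-1$ and $d/2-1<e<d/2$. Put
$$s=\frac{d+1}2=-\beta\geq3.$$
An object of rank one has $x\in s+\ZZ$. Therefore $e=s-1$, $\rho\leq s-1$ and $x(M)=2s$. By \eqref{classG}, $z(G)=\big(s^3+(s-1)^3\big)/3-c_2$. So Lemma \ref{wall} gives
\begin{equation}\label{zM}
z(M)\geq\frac{s^3}3-c_2.
\end{equation}
Using $c_2<2(2s-1)^2/9$, we find
\begin{equation}\label{zM2}
\frac{3z(M)}s\geq s^2-\frac{3c_2}s>s^2-\frac{8s}3+\frac83-\frac2{3s}>\Big(s-\frac43\Big)^2.
\end{equation}

In particular $z(M)>0$, and we can apply Lemma \ref{wall} to $M$, with $\alpha_0=\rho$. Call $\rho'$, $r'$, $e'$, $M'$ the new data. Then
$$s-\frac43<\rho'\leq s-1,\qquad r'\rho'\leq e'\leq s.$$
As $s\geq3$, we have $2\rho'>s$, so $r'=1$. Then $e'\in s+\ZZ$, and $e'$ is either $s-1$ or $s$.

Suppose $e'=s-1$. Then $x(M')=2$, so $z(M')\leq1/3$ by (T4). It follows that $z(M)\leq\big((s-1)^3+1\big)/3$. By \eqref{zM},
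$$c_2\geq s^2-s=\frac{d^2-1}4>\frac{2d^2}9,$$
a contradiction.

Suppose $e'=s$. Then $M$ has two factors at $\rho'$, whose classes have the form $(\pm1,s,\pm\rho'^2/2,z_\pm)$. Put $m=(s^2-\rho'^2)/2$. From $\rho'\leq s-1$ and \eqref{zM2}, we obtain
$$\frac d2\leq m\leq\frac{3c_2}{2s}<\frac{2d}3.$$
The first factor, and the twist of the second by $\oo(2s)$, are tilt semistable. Their ordinary Chern characters are
$$\Big(\pm1,\ 0,\ \mp m,\ z_\pm+sm-\frac{s^3}6\Big).$$
By (T4),
$$z(M)=z_++z_-\leq\frac{s^3}3-2sm+m(m+1)=\frac{s^3}3-m(d-m).$$
Now \eqref{zM} gives $c_2\geq m(d-m)>2d^2/9$, again a contradiction.
\end{proof}

\begin{lem}\label{degree}
One has $e=d$.
\end{lem}

\begin{proof}
Since $r=2$, the number $e$ is an integer, and $e\geq2\rho>d-2$ by \eqref{radius2}. Assume $e=d-1$. Then $x(M)=2$, so $z(M)\leq1/3$.

Let $P$ be the direct sum of the factors of positive rank. It has $c_1(P)=e+2\beta=c-1$ and $y(P)=\rho^2$. Thus
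$$4c_2(P)-c_1(P)^2=e^2-4\rho^2\geq0.$$
When $c=0$, this integer is congruent to $3$ modulo $4$. So, for both values of $c$, we have $4\rho^2\leq(d-1)^2-3(1+c)$. Lemma \ref{wall} gives
$$\frac{d^3}{12}+\frac{c^2d}4-c_2\leq\frac{(d-1)\big((d-1)^2-3(1+c)\big)}{12}+\frac13.$$
This means $c_2\geq(d^2-1)/4$ if $c=-1$, and $c_2\geq(d^2-2)/4$ if $c=0$. For $d\geq5$, both numbers exceed $2d^2/9$.
\end{proof}

\begin{prop}\label{extend}
Let $E$ be a stable rank two bundle on $X$, with $c_1=cH$ and $c_2<2d^2/9$. There is a stable rank two reflexive sheaf $R$ on $\pp^3$, with $c_1(R)=c$ and $c_2(R)<d/3$, such that $E\cong(R|_X)^{\vee\vee}$.
\end{prop}

\begin{proof}
By Lemmas \ref{rank} and \ref{degree}, we have $r=2$ and $M=0$. By Remark \ref{dual} and Lemma \ref{large}, the ranks of the factors of $G$, in their order, are $(2,-2)$ or $(1,1,-1,-1)$. In both cases, a term $F$ of the filtration has
$$k(F)=2,\qquad x(F)=d,\qquad y(F)=\rho^2.$$
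In particular $c_1(F)=c$.

Apply Lemma \ref{image}. The sheaf $F$ is torsion free. As $v>0$, its image $I$ has rank two on $X$, and $v=d$. By \eqref{radius2},
$$-y(I)\leq d\Big(\frac d2-\rho\Big)<d.$$
By Remark \ref{sub}(b), $y(I)=0$ and $E/I$ has finite length. The kernel $K$ of $F\to G$ and its subsheaf $F(-d)$ both have $(k,x,y)=(2,-d,\rho^2)$. So $K/F(-d)$ has finite length as well. This shows that $F|_X\to E$ is an isomorphism outside a finite set.

The equation of $X$ is a non-zero divisor on $F$, so $F$ is free at the points of $X$ where $F|_X$ is free. Therefore $R=F^{\vee\vee}$ satisfies $(R|_X)^{\vee\vee}\cong E$.

The sheaf $R$ is stable. Otherwise, take the largest $j\geq0$ with $H^0(R(-j))\neq0$. This space injects into $H^0(R|_X(-j))\subset H^0(E(-j))=0$, which is absurd.

Put $m=c_2(R)\leq c_2(F)$. By \eqref{radius},
$$4c_2(F)-c^2=d^2-4\rho^2\leq\frac{12c_2}d-3c^2.$$
Hence $m\leq3c_2/d<2d/3$. On the other hand, Remark \ref{restr} gives $m(d-m)\leq c_2<2d^2/9$. The two inequalities imply $m<d/3$.
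\end{proof}

\begin{proof}[Proof of the main theorem]
In view of Proposition \ref{exist}, we only have to prove necessity. Let $E$ be a stable bundle for which \eqref{cond} fails. By Remark \ref{range}, Proposition \ref{extend} applies. By Theorem \ref{hart} and Remark \ref{restr}, there is an integer $m$ such that
$$1\leq m<d/3,\qquad md-b_c(m)\leq c_2\leq md.$$
In particular $c_2>0$, so $n=\lceil c_2/d\rceil$ satisfies $1\leq n\leq m$. For $2\leq j\leq m$ we have $b_c(j)-b_c(j-1)\leq2j<d$. Thus $jd-b_c(j)$ increases for $1\leq j\leq m$, and
$$nd-b_c(n)\leq md-b_c(m)\leq c_2=nd-w.$$
So \eqref{cond} holds, a contradiction.
\end{proof}

\section{Moduli spaces and subschemes of a very general surface}

In this section, $X$ is very general. Call a \emph{gap} a positive integer which is not the second Chern class of a stable rank two bundle with $c_1=cH$.

\begin{cor}
The number of gaps is
$$\sum_{n\geq1}\max\{0,\ d-1-b_c(n)\}=\frac23d^{3/2}+O(d),$$
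and the largest gap is $d^{3/2}+O(d)$. If $c_2>d$ is a gap, the moduli space of stable rank two sheaves with Chern classes $cH$ and $c_2$ is non-empty, and none of its points is locally free.
\end{cor}

\begin{proof}
The gaps are the numbers $nd-w$ with $n\geq1$ and $b_c(n)<w<d$. They occur for $n$ up to $\sqrt d+O(1)$, and the two estimates follow. A subsheaf of colength $c_2-d$, in a stable bundle with second Chern class $d$, gives a point of the moduli space.
\end{proof}

By Donaldson's theorem \cite{D}, the case $c=0$ of Theorem \ref{main} also lists the charges of the irreducible anti-self-dual $SU(2)$-connections on $X$, for the Fubini--Study metric.

The theorem can also be read in terms of points. Recall that a zero-dimensional scheme $Z\subset X$ is \emph{Cayley--Bacharach in degree $q$} if every section of $\oo_X(q)$ which vanishes on a subscheme of colength one of $Z$ vanishes on $Z$.

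\begin{cor}
The surface $X$ contains a locally complete intersection subscheme of length $\ell$, which lies in no plane and is Cayley--Bacharach in degree $d-2$, if and only if $\ell=(n+1)d-w$, with $n\geq1$ and $0\leq w\leq\min\{b_0(n),d-1\}$.
\end{cor}

\begin{proof}
By the Serre correspondence \cite[Theorem 5.1.1]{HL}, a locally complete intersection $Z$ of length $\ell$ is Cayley--Bacharach in degree $d-2$ if and only if there is a locally free extension
$$0\to\oo_X(-1)\to E\to\ii_Z(1)\to0.$$
Here $c_1(E)=0$, $c_2(E)=\ell-d$ and $H^0(E)=H^0(\ii_Z(1))$. So the condition is necessary, by Theorem \ref{main}.

Conversely, the bundles with $c_1=0$ of Proposition \ref{exist} have $H^0(E(1))\neq0$. Indeed, $N(1)$ is globally generated, and in the other cases $E(1)$ contains $B$, which has sections. Since $H^0(E)=0$ and $\Pic X=\ZZ H$, a non-zero section of $E(1)$ vanishes on a finite scheme. It gives an extension as above.
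\end{proof}

\begin{ex}
On the quintic there are no gaps above the minimum. The values are $c_2\geq4$ for $c_1=-H$, in accordance with \cite{MeS}, and $c_2\geq5$ for $c_1=0$.

On the sextic, the values are $5,6$ and all $c_2\geq8$ for $c_1=-H$. They are $6$ and all $c_2\geq8$ for $c_1=0$. So the sextic carries irreducible instantons of charges $6$ and $8$, but none of charge $7$.
\end{ex}

\begin{ex}
For $d=12$, the second Chern classes are
$$
\begin{array}{ll}
c_1=-H: & 11,\ 12;\quad 20,\dots,24;\quad 27,\ 28,\ 29,\dots\\[2pt]
c_1=0: & 12;\quad 20,\dots,24;\quad 28,\ 29,\dots
\end{array}
$$
The value $27=36-9$ comes from a pencil of cubics whose nine base points lie on a plane section $C$. For $c_1=0$, the value $28=36-7-1$ comes from writing the equation of $C$ as a determinant with rows of degrees $1$, $2$ and $9$. The first two rows drop rank at seven points of $C$, and the last unit is obtained by choosing the point $p$ on $X$. By Theorem \ref{main}, no stable bundle with $c_1=0$ has $c_2=25$, $26$ or $27$.
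\end{ex}

\end{document}
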